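\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}

\title[Shape variation on eccentric annuli]{Shape variation of the first eigenvalue on eccentric annuli: Robin conditions and the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Laplace operator on a ball with a spherical hole, with Robin parameter $\al$ on the hole and $\be$ on the outer sphere. In every dimension, we prove that the first eigenvalue strictly decreases as the hole moves outwards, whenever $0\le\be\le\al\le\infty$ and $\al>0$. The condition $\be\le\al$ can be dropped if the radius of the hole is at least half the outer radius, but not in general. For the Neumann condition on the outer sphere, we prove the strict monotonicity for the $p$-Laplacian with any $p\in(1,\infty)$. This answers a question of Anoop and Ashok Kumar.
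\end{abstract}
\maketitle

\section{Introduction}

We study how the first eigenvalue of an annular domain depends on the position of the hole, first for Robin boundary conditions and then for the $p$-Laplacian. For $d\ge2$ and $0<R_0<R_1$, let
\[
\Om_s=B_{R_1}(0)\setminus\overline{B_{R_0}(se_1)}\subset\R^d,\qquad 0\le s<R_1-R_0,
\]
and let $\Ga_0=\pa B_{R_0}(se_1)$, $\Ga_1=\pa B_{R_1}(0)$. For $\al,\be\in[0,\infty]$, not both zero, consider
\begin{equation}\label{RR}\tag{R-R}
\left.
\begin{aligned}
-\Delta u&=\tau u&&\text{in }\Om_s,\\
\pa_nu+\al u&=0&&\text{on }\Ga_0,\\
\pa_nu+\be u&=0&&\text{on }\Ga_1,
\end{aligned}\right\}
\end{equation}
where $n$ is the outward unit normal to $\Om_s$. An infinite parameter stands for the Dirichlet condition. The first eigenvalue
\[
\tau_1(s)=\min\left\{\int_{\Om_s}|\nabla u|^2+\al\int_{\Ga_0}u^2+\be\int_{\Ga_1}u^2:\ u\in H^1(\Om_s),\ \|u\|_2=1\right\}
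\]
is positive and simple. Its eigenfunction is smooth on $\overline{\Om_s}$, axially symmetric, and can be taken positive.

For $\al=\be=\infty$, the inequality $\tau_1'(s)<0$ was conjectured by Ramm and Shivakumar \cite{RS}, and proved by Ashbaugh, by Harrell, Kr\"oger and Kurata \cite{HKK} and by Kesavan \cite{Kes}. Anoop, Ashok Kumar and Kesavan \cite{AAK} proved it for the Zaremba problem $\al=\infty$, $\be=0$. They also gave numerical evidence that for $\al=0$, $\be=\infty$ it holds for large holes and fails for small ones. For other parameters, the results known to us compare $\Om_s$ only with the concentric annulus. The inequality $\tau_1(s)\le\tau_1(0)$ follows from reverse Faber--Krahn inequalities, which go back to Payne and Weinberger \cite{PW} and Hersch \cite{Her}. See \cite{PPT,DP} for one Robin parameter and \cite{ABG,ABGP} for two. Monotonicity results for Steklov problems can be found in \cite{GP,DZ}.

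Our first result contains the theorems of \cite{HKK,Kes,AAK} as two corners of a triangle of parameters. Let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_{d/2-1}$.

\begin{theorem}\label{thm:main}
Let $\al,\be\in[0,\infty]$ be not both zero. Assume that one of the following holds:
\[
{\rm(i)}\ \ \al\ge\be;\qquad\quad{\rm(ii)}\ \ R_0\ge\frac{R_1}2;\qquad\quad{\rm(iii)}\ \ \al R_0\ge\frac{j_1^2}{4d}.
\]
Then $\tau_1'(0)=0$ and $\tau_1'(s)<0$ for $0<s<R_1-R_0$.
\end{theorem}

Part (i) includes the usual Robin problem $\al=\be$. Part (ii) proves the monotonicity observed in \cite{AAK} for large Neumann holes. Some restriction is necessary, as we show in Section~\ref{sec:rem}.

Theorem~\ref{thm:main} follows from a criterion for a single position of the hole. Let $\tau_B$ be the first eigenvalue of the ball $B_{R_1}(0)$ with Robin parameter $\be$, let $g(|x|)>0$ be its eigenfunction, and put $w=-g'/g$.

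\begin{theorem}\label{thm:crit}
Let $\al,\be\in[0,\infty]$ be not both zero and let $0<s<R_1-R_0$. Assume that
\begin{equation}\label{H}\tag{H}
\text{either}\quad{\rm(a)}\ \ \al\ge w\big((s-R_0)_+\big),\qquad\text{or}\quad{\rm(b)}\ \ \al=0\text{ and }\tau_1(s)>\tau_B.
\end{equation}
Then $\tau_1'(s)<0$.
\end{theorem}

The proofs in \cite{HKK,Kes,AAK} write $\tau_1'(s)$ as an integral over the Dirichlet hole and compare the eigenfunction with its reflection. On a Robin boundary the shape derivative also involves the tangential gradient, which this comparison does not control. We work on the outer sphere instead, in two steps. First, we show that the eigenfunction is monotone along the meridians of both spheres. Here we use the classical device of counting nodal domains against explicit solutions in a planar section. Second, we control the tangential term by using the derivative of the eigenfunction under rotations about the centre of the hole. The second step is the main new estimate.

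Next we turn to the $p$-Laplacian. For the Dirichlet problem, the strict monotonicity for all $p$ is due to Anoop, Bobkov and Sasi \cite{ABS}. For the Zaremba problem with $p\ne2$, it is stated as an open problem in \cite[Section~1]{AA}. For $1<p<\infty$ and $1\le q\le p$, let
\[
\tau_{p,q}(s)=\min\left\{\int_{\Om_s}|\nabla u|^p+\al\int_{\Ga_0}|u|^p:\ u\in W^{1,p}(\Om_s),\ \|u\|_q=1\right\},
\]
where $\al=\infty$ again means $u=0$ on $\Ga_0$. The minimizers satisfy the Neumann condition on $\Ga_1$. Here $\tau_{p,p}$ is the first eigenvalue and $1/\tau_{p,1}$ is the $p$-torsional rigidity.

\begin{theorem}\label{thm:p}
Let $1<p<\infty$. Assume that either $0<\al\le\infty$ and $1\le q\le p$, or $\al<0$ and $q=p$. Then $\tau_{p,q}$ is strictly decreasing on $[0,R_1-R_0)$.
\end{theorem}

The idea behind this theorem comes from Baker, Loss and Stolz \cite[Theorem 1.4]{BLS}. Using second order perturbation theory, they proved a minimum principle for the Neumann ground state energy as a function of the position of a smooth potential. We replace the perturbation theory by reflected test functions, for which $C^1$ regularity is enough.

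Section~\ref{sec:rad} collects facts about radial solutions, and Section~\ref{sec:mon} treats the monotonicity of the eigenfunctions. Theorems~\ref{thm:main} and \ref{thm:crit} are proved in Section~\ref{sec:var}, and Theorem~\ref{thm:p} in Section~\ref{sec:p}. Section~\ref{sec:rem} contains remarks and open problems. The shape derivative is computed in the appendix.

\section{Radial solutions}\label{sec:rad}

By scaling, we take $R_1=1$ from now on, and we write $r=R_0$. In Sections~\ref{sec:rad}--\ref{sec:var} we fix $s\in(0,1-r)$, write $\Om=\Om_s$ and $\tau=\tau_1(s)$, and let $u>0$ be the first eigenfunction with $\|u\|_2=1$.

\begin{lemma}\label{lem:ode}
Let $y>0$ solve
\begin{equation}\label{ode}
y''+\frac{d-1}{t}y'+\tau y=0
\end{equation}
on an interval in $(0,\infty)$, and let $\zeta=-y'/(ty)$. If $\zeta(t_0)\le0$, then $\zeta'(t)>0$ for all $t\ge t_0$ in the interval.
\end{lemma}

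\begin{proof}
From \eqref{ode} we get $t\zeta'=\tau+t^2\zeta^2-d\zeta$ and $(t^{d+1}y^2\zeta')'=2t^{d-1}(y')^2$. The first identity gives $\zeta'(t_0)>0$, and the second propagates this sign.
\end{proof}

The product formula for Bessel functions \cite[Chapter XV]{Wat} gives $g(t)=g(0)\prod_k(1-\tau_Bt^2/j_k^2)$. Hence
\begin{equation}\label{ML}
\zeta_B(t):=\frac{w(t)}t=\sum_{k\ge1}\frac{2\tau_B}{j_k^2-\tau_Bt^2},\qquad\text{where }0\le\tau_B\le j_1^2.
\end{equation}
Thus $w$ is non-decreasing in $t$ and in $\be$, and $0=w(0)\le w\le\be$. For $\be<\infty$, the equation for $g$ yields
\begin{equation}\label{K0}
\tau_B+\be^2-(d-1)\be=w'(1)\ge0.
\end{equation}
On $\Ga_0$ we have $|s-r|\le|x|\le s+r$ and
\[
x\cdot n=\ell(|x|),\qquad\text{where }\ \ell(t)=\frac{s^2-r^2-t^2}{2r}.
\]

\begin{lemma}\label{lem:K}
Under {\rm(H)(a)} we have $\zeta_B(|x|)\ell(|x|)\le\al$ on $\Ga_0$. Under \eqref{H} we have $\tau>\tau_B$, and if $\be<\infty$ then
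\[
K:=\tau+\be^2-(d-1)\be>0.
\]
\end{lemma}

\begin{proof}
If $s\le r$, then $\ell\le0$ and the first claim is clear. Let $s>r$. Since $\tau_B(s^2-r^2)<j_k^2$, each term of \eqref{ML} multiplied by $\ell(t)$ is non-increasing in $t$. As $\ell(s-r)=s-r$, we get $\zeta_B\ell\le w(s-r)\le\al$ on $\Ga_0$.

Green's formula gives
\[
(\tau-\tau_B)\int_\Om ug=\int_{\Ga_0}(u\,\pa_ng-g\,\pa_nu).
\]
For $\al=\infty$ the integrand on the right is positive by Hopf's lemma. For $\al<\infty$ it equals $ug(\al-\zeta_B\ell)$. Under (H)(a) this is non-negative, and it is positive where $\ell<0$. So $\tau>\tau_B$, which under (H)(b) is assumed. The last claim follows from \eqref{K0}.
\end{proof}

\section{Monotonicity of the eigenfunctions}\label{sec:mon}

Write $x=(x_1,x')$ and $z=|x'|$. We regard axially symmetric functions as functions on the closure of the meridian section
\[
D=\{(x_1,z):z>0,\ (x_1,z,0,\dots,0)\in\Om\}.
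\]
We use polar coordinates about both centres:
\[
x_1=t\cos\theta=s+\rho\cos\ph,\qquad z=t\sin\theta=\rho\sin\ph,\qquad\theta,\ph\in[0,\pi].
\]
The corresponding rotation fields are related by
\begin{equation}\label{rot}
\pa_\theta=\pa_\ph+s\,\pa_z.
\end{equation}
The set $\overline D$ is a closed topological disc. Its boundary consists of the following pieces, in this cyclic order:
\begin{itemize}
\item the arc $\Ga_1$, along which $\theta$ and $\rho$ increase;
\item the segment $[-1,s-r]$ of the axis;
\item the arc $\Ga_0$, along which $\ph$ decreases and $t$ increases;
\item the segment $[s+r,1]$ of the axis.
\end{itemize}
By the Jordan curve theorem, two paths in $\overline D$ must meet if their endpoints alternate along $\pa D$.

\begin{lemma}\label{lem:paths}
Let $\al,\be<\infty$ and $\{\Ga,\Ga'\}=\{\Ga_0,\Ga_1\}$. Let $y\ge0$ be continuous and axially symmetric on $\overline\Om$. Assume that $y$ is smooth and solves $-\Delta y=\tau y$ where it is positive, that $y>0$ on $\Ga$, and that $y$ satisfies the same boundary condition as $u$ on $\Ga$. Put $v=y/u$, and suppose that $v(x_-)<k<v(x_+)$ for some $x_\pm\in\Ga$.

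Then there is a path in $\overline D\cap\{v>k\}$ from $x_+$ to a point $P$, and a path in $\overline D\cap\{v<k\}$ from $x_-$ to a point $N$, such that:
\begin{enumerate}[\rm(1)]
\item $P\in\Ga'$ is a local maximum point of $v$, and $\pa_nv(P)>0$;
\item either $v(N)=0$, or $N\in\Ga'$, $v(N)>0$ and $\pa_nv(N)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\operatorname{div}(u^2\nabla v)=0$ where $v>0$, and $\pa_nv=0$ on $\Ga$. The component of $\overline D\cap\{v>k\}$ containing $x_+$ is relatively open and path connected, and $v=k$ on its relative boundary. So $v$ attains its maximum over this component on a non-empty compact set $M\neq\overline D$. Since $\overline D$ is connected, some point $P\in M$ is not relatively interior to $M$. Then $v$ has a local maximum at $P$ and is not constant near $P$. The strong maximum principle and Hopf's lemma give $P\in\pa\Om$ and $\pa_nv(P)>0$. Hence $P\in\Ga'$.

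The same argument applies to the minimum of $v$ over the component of $\overline D\cap\{v<k\}$ containing $x_-$, unless this minimum is zero.
\end{proof}

\begin{proposition}\label{prop:in}
If $\al,\be<\infty$, then $u$ is non-decreasing in $\ph$ on $\Ga_0$.
\end{proposition}

\begin{proof}
Let $y(\rho)$ solve \eqref{ode} with $y(r)=1$ and $y'(r)=\al$ up to its first zero $\rho_0>r$, and set $y=0$ beyond $\rho_0$. By Lemma~\ref{lem:ode}, $\zeta$ is increasing on $[r,\rho_0)$. On $\Ga_1\cap\{\rho<\rho_0\}$, the function $v=y/u$ satisfies
\begin{equation}\label{flux1}
\frac{\pa_nv}{v}=\be-\zeta(\rho)\,\frac{\rho^2+1-s^2}{2}.
\end{equation}

Suppose the claim is false. Then there are $x_\pm\in\Ga_0$ with $\ph(x_-)<\ph(x_+)$ and $v(x_-)<v(x_+)$. Let $P$ and $N$ be given by Lemma~\ref{lem:paths}. If $v(N)>0$, then \eqref{flux1} is negative at $N$. It remains negative for larger $\rho$, so $\rho(P)<\rho(N)$. If $v(N)=0$, we prolong the path from $N$ to $-e_1$ inside $\{\rho\ge\rho_0\}$, first increasing $\ph$ and then $\rho$, and we rename the endpoint $N$. Again $\rho(P)<\rho(N)$.

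In both cases the cyclic order on $\pa D$ is $P,N,x_+,x_-$. So the two disjoint paths meet, which is absurd.
\end{proof}

\begin{theorem}\label{thm:out}
Assume \eqref{H}. On $\Ga_1$, the function $u$ (if $\be<\infty$) or $-\pa_nu$ (if $\be=\infty$) is strictly increasing in $\theta$.
\end{theorem}

\begin{proof}
\emph{Step 1: weak monotonicity for $\al,\be<\infty$.} Let $y(t)$ solve \eqref{ode} with $y(1)=1$ and $y'(1)=-\be$. As long as $y>0$ on $(t,1]$, we have
\[
t^{d-1}(y'g-yg')(t)=(\tau-\tau_B)\int_t^1y(\sigma)g(\sigma)\,\sigma^{d-1}\dd\sigma>0
\]
by Lemma~\ref{lem:K}. Hence $\zeta\le\zeta_B$ there. If $y$ were positive on $(0,1]$, we would get $(y/g)'\ge ct^{1-d}$ near $0$ with $c>0$, which is impossible. So $y$ has a largest zero $t_1\in(0,1)$. Since $\zeta<0$ near $t_1$, Lemma~\ref{lem:ode} shows that $\zeta$ is increasing on $(t_1,1]$. Set $y=0$ for $t\le t_1$ and $v=y/u$. Then
\begin{equation}\label{flux0}
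\frac{\pa_nv}{v}=\al-\zeta(t)\ell(t)\quad\text{on }\Ga_0\cap\{t>t_1\}.
\end{equation}

Suppose that $u$ fails to be non-decreasing in $\theta$ on $\Ga_1$. Then there are $x_\pm\in\Ga_1$ with $\theta(x_-)<\theta(x_+)$ and $v(x_-)<v(x_+)$. Let $P$ and $N$ be given by Lemma~\ref{lem:paths}.

If $v(N)=0$, we prolong the path from $N$ along the circle $t=|N|$ to the point $-|N|e_1$. This arc lies in $\overline D\cap\{v=0\}$ and ends on the segment $[-1,s-r]$. The endpoints of the two paths then alternate, which is impossible. They also alternate if $N\in\Ga_0$ and $|N|<|P|$. Therefore
\[
P,N\in\Ga_0,\qquad t_1<|P|<|N|,\qquad v(N)<v(P).
\]
Proposition~\ref{prop:in} gives $u(N)\le u(P)$, so $y(|N|)<y(|P|)$. Since $\zeta$ is increasing, this forces $\zeta(|N|)>0$. By \eqref{flux0}, $\zeta(|N|)\ell(|N|)>\al\ge0$, and so $\ell(|N|)>0$.

Under (H)(a), we get $\al<\zeta\ell\le\zeta_B\ell\le\al$ at $N$, a contradiction. Under (H)(b), \eqref{flux0} gives $\zeta\ell<0$ at $P$. As $\ell(|P|)>\ell(|N|)>0$, we get $y'(|P|)>0$. By Proposition~\ref{prop:in}, $v$ then increases strictly as we move from $P$ along $\Ga_0$ towards $N$. This contradicts the local maximality of $P$.

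\emph{Step 2: infinite parameters.} Replace $\al$ and $\be$ by $\min\{\al,k\}$ and $\min\{\be,k\}$. For large $k$, \eqref{H} still holds. For (a) this follows from $w\le\be$ and the monotonicity of $w$ in $\be$, and for (b) from the convergence of the eigenvalues.

The eigenfunctions $u_k$ converge to $u$ in $H^1(\Om)$, and $\Delta u_k\to\Delta u$ in $L^2(\Om)$. So their traces and normal derivatives converge as distributions on $\pa\Om$, and such limits preserve monotonicity. If $\be=\infty$, we use that $-\pa_nu_k=ku_k$ on $\Ga_1$. This proves the weak monotonicity on $\Ga_1$ in all cases. It also shows that $\pa_\ph u\ge0$ on $\Ga_0$.

\emph{Step 3: strictness.} If the monotonicity is not strict, then both $u$ and $\pa_nu$ are constant on an open piece of $\Ga_1$. The solutions $x_1\pa_ju-x_j\pa_1u$ of $-\Delta f=\tau f$ have zero Cauchy data there. By Holmgren's theorem and analyticity they vanish, so $\pa_\theta u\equiv0$. On $\Ga_0$, \eqref{rot} now gives
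\[
0=\Big(1+\frac sr\cos\ph\Big)\pa_\ph u+s\sin\ph\,\pa_\rho u .
\]
Both terms are non-negative for $\ph<\pi/2$, so $u$ is constant on this part of $\Ga_0$. Since $\pa_\theta u\equiv0$, $u$ is constant on an open subset of $\Om$. This contradicts $-\Delta u=\tau u>0$.
\end{proof}

\section{The shape variation of the first eigenvalue}\label{sec:var}

Until the proof of Theorem~\ref{thm:crit}, assume that $\be<\infty$. Put
\[
a(\theta)=\pa_\theta\log u\big|_{\Ga_1},\qquad m(\theta)=1-s\cos\theta,\qquad\kappa=s\be.
\]
By Proposition~\ref{prop:had}, $-\tau_1'(s)$ is a positive multiple of
\begin{equation}\label{I}
I=\int_0^\pi u^2\Big[Ka\sin\theta+\frac{d-1}2a^2\cos\theta\Big]\sin^{d-2}\theta\dd\theta .
\end{equation}
Even when $a\ge0$, the second term is negative for $\theta>\pi/2$. We control it by means of the function
\[
b=\pa_\ph\log u .
\]
This function is smooth on $\overline D$ and vanishes on the axis. For $\al=\infty$ this is still true, because $u/(\rho-r)$ is smooth and positive. With $\dd\mu=z^{d-2}\dd x_1\dd z$, define
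\[
Q(f_1,f_2)=\int_Du^2\Big(\nabla f_1\cdot\nabla f_2+\frac{d-2}{z^2}f_1f_2\Big)\dd\mu .
\]

\begin{lemma}\label{lem:Q}
On $\Ga_1$ we have $b=ma+\kappa\sin\theta$. If $F$ is Lipschitz on $\overline D$ and vanishes on the axis, then
\begin{equation}\label{QbF}
Q(b,F)=s\int_0^\pi u^2F\,\big[(K+a'+a^2)\sin\theta+(d-1)a\cos\theta\big]\sin^{d-2}\theta\dd\theta,
\end{equation}
where the integrand on the right is evaluated on $\Ga_1$.
\end{lemma}

\begin{proof}
Differentiating $\Delta u+\tau u=0$ in $\ph$ gives $\Delta u_\ph+\tau u_\ph=(d-2)z^{-2}u_\ph$. Hence
\[
\operatorname{div}(u^2\nabla b)=(d-2)z^{-2}u^2b
\]
in $\Om$, away from the axis. On $\Ga_0$, either $u=0$ or $\pa_\rho b=\pa_\ph\al=0$. So integration by parts leaves only the integral of $u^2F\pa_tb$ over $\Ga_1$.

Let $U=\log u$. By \eqref{rot},
\[
b=\Big(1-\frac st\cos\theta\Big)U_\theta-s\sin\theta\,U_t .
\]
On $\Ga_1$ we have $U_t=-\be$ and $U_{t\theta}=0$. This gives the formula for $b$, and also $\pa_tb=s(a\cos\theta-U_{tt}\sin\theta)$. Finally, $\Delta U+|\nabla U|^2=-\tau$ gives $-U_{tt}=K+a'+a^2+(d-2)a\cot\theta$ on $\Ga_1$.
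\end{proof}

An integration by parts shows that the right side of \eqref{QbF} equals $sI$ if $F=a$ on $\Ga_1$. We shall construct $F$ with $Q(b,F)\ge0$ which equals $a$ on the difficult half $\theta\ge\pi/2$ of $\Ga_1$, and whose contribution on the other half can be estimated pointwise.

\subsection{The test function}
The ray from $se_1$ with angle $\ph$ meets $\Ga_1$ at a distance $L(\ph)$, at the point with
\[
\theta=\Theta(\ph):=\ph-\arcsin(s\sin\ph).
\]
The function $L$ is increasing, and
\begin{equation}\label{Theta}
L\sin\ph=\sin\Theta,\qquad L\cos\ph=\cos\Theta-s,\qquad0<\Theta'<2,\qquad\Theta''=\frac{s(1-s^2)\sin\ph}{(1-s^2\sin^2\ph)^{3/2}}\ge0.
\end{equation}
Let $\ph_*>\pi/2$ be defined by $\Theta(\ph_*)=\pi/2$. Set
\[
\eps=\frac2{d+1},\qquad\gamma=\sqrt{\eps(2-\eps)}=\frac{2\sqrt d}{d+1},
\]
and define two functions of $\ph$:
\[
h=\begin{cases}\kappa,&\ph\le\ph_*,\\ \kappa\sin\Theta,&\ph\ge\ph_*,\end{cases}
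\qquad\qquad
\chi=\begin{cases}e^{-\gamma\kappa\cos\Theta},&\ph\le\ph_*,\\ (1-s\cos\Theta)^{-1},&\ph\ge\ph_*.\end{cases}
\]
Then $h\in C^{1,1}$, $h\ge0$, and $\chi$ is positive and Lipschitz. For $\ph\ge\ph_*$ we have $h\cot\ph=\kappa(\cos\Theta-s)$ and $h/\sin\ph=\kappa L$. So \eqref{Theta} gives, almost everywhere,
\begin{equation}\label{h}
h'\le0,\qquad h''\le0,\qquad(h\cot\ph)'\le0,\qquad\text{and}\qquad h'-h\cot\ph\ge0\ \text{ for }\ph>\pi/2 .
\end{equation}

\begin{proposition}\label{prop:key}
Let $\psi=(b-h)_+$ and $F=\chi\psi$. Then $Q(b,F)\ge0$.
\end{proposition}

\begin{proof}
The functions $\psi$ and $F$ are Lipschitz and vanish on the axis, and $Q(b,F)=Q(h,F)+Q(\psi,F)$. We show that both terms are non-negative. Write $\dd\nu=u^2\rho^{-2}\dd\mu$. If $\Phi\ge0$ is Lipschitz on $\overline D$ and vanishes on the axis, then
\begin{equation}\label{ibp}
\int_D\big[\Phi_\ph+(2b+(d-2)\cot\ph)\Phi\big]\dd\nu=\iint_D\rho^{d-3}\,\pa_\ph\big(u^2\Phi\sin^{d-2}\ph\big)\dd\ph\dd\rho\le0 .
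\end{equation}
Indeed, for each fixed $\rho$, the angle $\ph$ ranges over an interval ending at $\pi$, where $\Phi=0$.

Take $\Phi=-h'F$ in \eqref{ibp}. By \eqref{h}, and since $b>h\ge0$ where $F>0$, we obtain
\[
Q(h,F)=\int_D\Big[h'F_\ph+\frac{d-2}{\sin^2\ph}hF\Big]\dd\nu\ge-\int_DF\,\big[h''+2bh'+(d-2)(h\cot\ph)'\big]\dd\nu\ge0 .
\]

Next, put $\xi=\sqrt\chi\,\psi$ and $\sigma=\chi'/(2\chi)$. Discarding the term $\chi\psi_\rho^2$, we get
\begin{equation}\label{Qpsi}
Q(\psi,F)\ge\int_D\Big[\xi_\ph^2+\Big(\frac{d-2}{\sin^2\ph}-\sigma^2\Big)\xi^2\Big]\dd\nu .
\end{equation}
Let $Y=\eps h+(-\cot\ph)_+$. Since $\xi$ is Lipschitz and $\xi=O(z)$, we may take $\Phi=Y\xi^2$ in \eqref{ibp}. We use $2Y\xi\xi_\ph\ge-\xi_\ph^2-Y^2\xi^2$, and $b\ge h$ where $\xi>0$. Together with \eqref{Qpsi}, this gives
\[
Q(\psi,F)\ge\int_D(W-\sigma^2)\,\xi^2\dd\nu,\qquad W=Y'+\big(2h+(d-2)\cot\ph\big)Y-Y^2+\frac{d-2}{\sin^2\ph}.
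\]
A direct computation, using $2-d\eps=\eps$, gives
\[
W=\begin{cases}
\gamma^2\kappa^2+(d-2)\big(\eps\kappa\cot\ph+\sin^{-2}\ph\big),&\ph<\pi/2,\\[2pt]
\gamma^2h^2+d-1+\eps\,(h'-h\cot\ph),&\ph>\pi/2.
\end{cases}
\]
By \eqref{h}, $W\ge\gamma^2\kappa^2$ for $\ph<\ph_*$, and $W\ge1$ for $\ph>\ph_*$. On the other hand, \eqref{Theta} gives
\[
|\sigma|=\tfrac12\gamma\kappa\,\Theta'\sin\Theta\le\gamma\kappa\quad\text{for }\ph<\ph_*,\qquad|\sigma|=\frac{s\,\Theta'\sin\Theta}{2(1-s\cos\Theta)}\le1\quad\text{for }\ph>\ph_*.
\]
Hence $W\ge\sigma^2$ and $Q(\psi,F)\ge0$.
\end{proof}

\subsection{Proofs of the monotonicity results}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
If $\be=\infty$, then $\tau_1'(s)=\int_{\Ga_1}|\pa_nu|^2x_1$ by Proposition~\ref{prop:had}. This is negative by Theorem~\ref{thm:out}.

Let $\be<\infty$. Then $K>0$ by Lemma~\ref{lem:K}. By Theorem~\ref{thm:out}, $a\ge0$, and $a$ does not vanish on any interval. We must show that $I>0$.

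On $\Ga_1$ we regard $\chi$ as a function of $\theta$. By Lemma~\ref{lem:Q}, the test function there is $F=XA$, where
\[
X=m\chi,\qquad A=(a-a_0)_+,\qquad a_0=\begin{cases}\kappa(1-\sin\theta)/m,&\theta\le\pi/2,\\0,&\theta\ge\pi/2.\end{cases}
\]
Insert this in \eqref{QbF} and write $a'=A'+a_0'$ on $\{A>0\}$. Integrating the term containing $AA'$ by parts, with $(u^2)'=2au^2$, we obtain
\[
\frac{Q(b,F)}s=\int_0^\pi u^2\,G\,\sin^{d-2}\theta\dd\theta,
\]
where
\[
G=XA\Big[(K+a_0'+aa_0)\sin\theta+\frac{d-1}2(a+a_0)\cos\theta\Big]-\frac12X'A^2\sin\theta .
\]
Let $T=Ka\sin\theta+\frac{d-1}2a^2\cos\theta-G$. By \eqref{I} and Proposition~\ref{prop:key},
\begin{equation}\label{IT}
I\ge\int_0^\pi u^2\,T\,\sin^{d-2}\theta\dd\theta .
\end{equation}
For $\theta>\pi/2$ we have $X=1$, $a_0=0$ and $A=a$, so $T=0$.

For $0<\theta<\pi/2$ we have $0<X\le m<1$ and $a_0'\le0$. We claim that
\begin{equation}\label{T}
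T\ge K(1-X)\,a\sin\theta .
\end{equation}
This is clear where $A=0$. Where $A>0$, we have $a=a_0+A$, and so
\[
T\ge K(1-X)\,a\sin\theta+c_1a^2+c_2A^2-c_0aA,
\]
with
\[
c_0=Xa_0\sin\theta,\qquad c_1=\frac{d-1}2(1-X)\cos\theta,\qquad c_2=\frac12X'\sin\theta .
\]
Since
\[
c_1a^2+c_2A^2-c_0aA=c_1a_0^2+(2c_1-c_0)\,a_0A+(c_1+c_2-c_0)A^2,
\]
it suffices to prove that $c_0\le2c_1$ and $c_0\le c_1+c_2$.

Here $\chi=e^{-\gamma\kappa\cos\theta}$. Hence $1-X\ge1-\chi\ge\gamma\kappa\chi\cos\theta$ and $X'\ge m\chi'\ge\gamma\kappa\chi(1-\cos\theta)\sin\theta$. Therefore
\begin{gather*}
c_0=\kappa\chi\sin\theta\,(1-\sin\theta)\le\kappa\chi\min\big\{\tfrac12\cos^2\theta,\ \tfrac14\big\},\\
c_1\ge\tfrac12(d-1)\gamma\kappa\chi\cos^2\theta,\qquad c_2\ge\tfrac12\gamma\kappa\chi(1-\cos\theta)\sin^2\theta .
\end{gather*}
If $d\ge3$, then $(d-1)\gamma\ge\sqrt3$, and so $c_1\ge c_0$. If $d=2$, then $\gamma>0.9$, and so $2c_1\ge c_0$. In this case we also have, using $\sin^2\theta\cos\theta<0.4$,
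\[
c_1+c_2\ge\tfrac12\gamma\kappa\chi\,(1-\sin^2\theta\cos\theta)\ge0.27\,\kappa\chi\ge c_0 .
\]
This proves \eqref{T}. Now \eqref{IT} gives $I>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The eigenvalue is an even differentiable function of $s\in(r-1,1-r)$, so $\tau_1'(0)=0$. For $s>0$ we check (H)(a). It holds in case (i), since $w\le\be$. It holds whenever $s\le r$, and this covers case (ii).

In case (iii), we may assume that $t=s-r\in(0,1-2r)$. By \eqref{ML} and Rayleigh's formula $\sum_kj_k^{-2}=1/(2d)$ (see \cite[Chapter XV]{Wat}),
\[
w(t)\le\frac{2t}{1-t^2}\sum_k\frac{j_1^2}{j_k^2}\le\frac{j_1^2}d\cdot\frac{1-2r}{4r(1-r)}\le\frac{j_1^2}{4dr}\le\al .\qedhere
\]
\end{proof}

\section{The shape variation for the $p$-Laplacian}\label{sec:p}

Throughout this section $p$, $q$ and $\al$ are as in Theorem~\ref{thm:p}. We fix the hole and move the outer ball. For $|c|<1-r$, put
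\[
U_c=B_1(c)\setminus\overline{B_r(0)},\qquad\Lambda(c)=\tau_{p,q}(|c|),
\]
\[
E_c(v)=\int_{U_c}|\nabla v|^p+\al\int_{\pa B_r(0)}|v|^p,\qquad M_c(v)=\int_{U_c}|v|^q .
\]
Thus $\Lambda(c)=\min E_c/M_c^{p/q}$, and $\Lambda$ has the sign of $\al$. Nearby domains $U_c$ are related by diffeomorphisms close to the identity. So $\Lambda$ is continuous, and the normalized minimizers are bounded in $W^{1,p}$, locally uniformly in $c$.

A non-negative normalized minimizer solves $-\Delta_pu=\Lambda u^{q-1}$, with the Neumann condition on $\pa B_1(c)$. It is positive in $U_c$, and bounded by Moser iteration. By Lieberman's local boundary estimate for the conormal problem \cite[Theorem 2]{Lie}, it is $C^1$ up to $\pa B_1(c)$.

The first lemma uses the test function of Payne and Weinberger \cite{PW} and Hersch \cite{Her}.

\begin{lemma}\label{lem:centre}
$\Lambda(c)<\Lambda(0)$ for $c\ne0$.
\end{lemma}

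\begin{proof}
Replacing a function on $U_0$ by its $L^p$ means over the spheres $|x|=t$ does not increase $E_0$ and does not decrease $M_0$. It preserves $M_0$ if $q=p$. So there is a radial minimizer $u>0$ with $M_0(u)=1$, and
\[
t^{d-1}|u'|^{p-2}u'(t)=\Lambda(0)\int_t^1u(\sigma)^{q-1}\sigma^{d-1}\dd\sigma .
\]
Hence $u'$ has the sign of $\Lambda(0)$ on $(r,1)$. Extend $u$ by the constant $u(1)$ for $t>1$. Then $E_c(u)<E_0(u)=\Lambda(0)$. Since $|U_c|=|U_0|$, we have $M_c(u)\ge1$ if $\Lambda(0)>0$, and $M_c(u)\le1$ if $\Lambda(0)<0$. In both cases $E_c(u)<\Lambda(0)M_c(u)^{p/q}$.
\end{proof}

\begin{lemma}\label{lem:visc}
For every $s_2<1-r$ there is a constant $C$ with the following property. If $\phi\in C^2$ and $\Lambda-\phi$ has a local minimum at a point $c$ with $|c|\le s_2$, then $\Delta\phi(c)\le C|\nabla\phi(c)|$.
\end{lemma}

\begin{proof}
Let $u>0$ be a minimizer on $U_c$ with $M_c(u)=1$, and write $\Lambda=\Lambda(c)$. Extend $u$ across the outer sphere by
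\[
u(c+t\omega)=u\big(c+(2-t)\omega\big),\qquad\omega\in\mathbb S^{d-1},\quad t>1\text{ close to }1.
\]
Let $e=|\nabla u|^p-\frac pq\Lambda u^q$, and put $e^*(t,\omega)=e\big(c+(1-|t-1|)\omega\big)$. The function $e^*$ is continuous near $t=1$ and even in $t-1$. The reflection maps each outer sphere onto a smaller sphere, so it does not increase $|\nabla u|$. Hence $e(c+t\omega)\le e^*(t,\omega)$, with equality for $t\le1$.

For $|y|=\delta$ small, $B_1(c+y)=\{c+t\omega:0\le t<R_y(\omega)\}$, where
\begin{equation}\label{Ry}
R_y(\omega)=1+y\cdot\omega+\tfrac12\big((y\cdot\omega)^2-\delta^2\big)+O(\delta^3).
\end{equation}
Write $M_y=M_{c+y}(u)$. Since $\Lambda>0$ or $q=p$, we have $\Lambda M_y^{p/q}\ge\Lambda+\frac pq\Lambda(M_y-1)$. Using $u$ as a test function on $U_{c+y}$, we get
\begin{equation}\label{Sy}
\big(\Lambda(c+y)-\Lambda\big)M_y^{p/q}\le E_{c+y}(u)-\Lambda M_y^{p/q}\le S(y):=\int_{\mathbb S^{d-1}}\int_1^{R_y(\omega)}e^*(t,\omega)\,t^{d-1}\dd t\dd\omega .
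\end{equation}

We sum over the $2d$ vectors $y=\pm\delta e_i$, and claim that $\sum S(y)=o(\delta^2)$. Write $e^*=e^*(1,\omega)+\eta(t,\omega)$, where $\eta\to0$ uniformly as $t\to1$. By \eqref{Ry},
\[
\sum_y\int_1^{R_y}t^{d-1}\dd t=\sum_{i=1}^d\delta^2(d\,\omega_i^2-1)+O(\delta^3)=O(\delta^3).
\]
So the term $e^*(1,\omega)$ contributes $O(\delta^3)$. Also,
\[
\int_1^{R_y}\eta\,t^{d-1}\dd t=\int_1^{1+y\cdot\omega}\eta\dd t+o(\delta^2).
\]
The last integral is odd in $y$, because $\eta$ is even in $t-1$. This proves the claim.

Finally, $\Lambda(c+y)-\Lambda\ge\phi(c+y)-\phi(c)$, and
\[
M_y^{p/q}=1+V\cdot y+o(\delta),\qquad V=\frac pq\int_{\mathbb S^{d-1}}u(c+\omega)^q\,\omega\dd\omega .
\]
Summing \eqref{Sy}, dividing by $\delta^2$ and letting $\delta\to0$, we obtain $\Delta\phi(c)+2V\cdot\nabla\phi(c)\le0$. By the trace inequality, $|V|$ is bounded uniformly for $|c|\le s_2$.
\end{proof}

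\begin{proof}[Proof of Theorem~\ref{thm:p}]
Fix $s_2\in(0,1-r)$ and let $\tau_*=\min_{[0,s_2]}\tau_{p,q}$. It suffices to show that this minimum is attained only at $s_2$. By Lemma~\ref{lem:centre}, $\tau_*<\tau_{p,q}(0)$. Suppose that $\tau_{p,q}(s_1)=\tau_*$ for some $s_1\in(0,s_2)$. By continuity, there is $s_0\in(0,s_1)$ with $\tau_{p,q}(s_0)>\tau_*$.

Take $k>C+(d-1)/s_0$, with $C$ as in Lemma~\ref{lem:visc}, and take $0<\eta<\tau_{p,q}(s_0)-\tau_*$. The function $\tau_{p,q}(s)-\eta e^{-ks}$ is smaller at $s_1$ than at both $s_0$ and $s_2$. So it has a local minimum in $(s_0,s_2)$. However, $\phi(c)=\eta e^{-k|c|}$ satisfies $\Delta\phi>C|\nabla\phi|$ for $|c|\ge s_0$. This contradicts Lemma~\ref{lem:visc}.
\end{proof}

\section{Remarks on the remaining boundary conditions}\label{sec:rem}

Theorem~\ref{thm:main} does not hold for all $\al,\be\ge0$ and all radii. Take $d=2$, $\al=0$ and $\be=\infty$, and normalize $g$ in $L^2$. For each fixed $s\in[0,1)$, Ozawa's formula \cite{Oz} for a small Neumann hole states that
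\[
\tau_1(s)=\tau_B+\pi r^2f(s)+o(r^2)\quad\text{as }r\to0,\qquad\text{where }f=\tau_Bg^2-2(g')^2 .
\]
Since $g(1)=0$ and $g''(1)=-g'(1)$, we have $f'(1)=4g'(1)^2>0$. So there are $s_1<s_2<1$ with $\tau_1(s_1)<\tau_1(s_2)$ for all small $r$. For such a fixed $r$, the inequality persists for small $\al>0$ and large finite $\be$, by continuity.

Consider the Neumann hole in a Dirichlet ball. In the plane, the example above and Theorem~\ref{thm:main}(ii) show that both regimes seen numerically in \cite{AAK} do occur. In any dimension, Theorem~\ref{thm:crit} shows that a critical point $s>0$ must satisfy $s>R_0$ and $\tau_1(s)\le\tau_B$.

\medskip
\noindent\textbf{Open problems.} The following questions are not settled here.
\begin{enumerate}[(1)]
\item Does $\tau_1(s)>\tau_B$ imply $\tau_1'(s)<0$ for all $\al,\be\ge0$ and $s>0$? By Theorem~\ref{thm:crit}, only the range $0<\al<w((s-R_0)_+)$ remains. In that range, the only missing step is Theorem~\ref{thm:out}.
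\item For $\al=0$ and $\be=\infty$, is the turning point of $\tau_1$ unique, and is there a single critical ratio $R_0/R_1$, as the computations in \cite{AAK} suggest?
\item Does Theorem~\ref{thm:main}(i) hold for the $p$-Laplacian when $p\ne2$ and $0<\be<\infty$?
\end{enumerate}

\appendix
\section{The shape derivative}

The following Hadamard formula is standard. We derive it in the form used above.

\begin{proposition}\label{prop:had}
The function $\tau_1$ is differentiable. If $\be=\infty$, then $\tau_1'(s)=\int_{\Ga_1}|\pa_nu|^2x_1$. If $\be<\infty$, then
\[
\tau_1'(s)=-\frac{2|\mathbb S^{d-2}|}{d-1}\,I,
\]
with $I$ as in \eqref{I}.
\end{proposition}

\begin{proof}
Let $V$ be a smooth vector field with $V=-e_1$ near $\Ga_1$ and $V=0$ near $\Ga_0$. For small $\eta$, the map $x\mapsto x+\eta V(x)$ takes $\Om_s$ onto a translate of $\Om_{s+\eta}$, and it is an isometry on each boundary sphere. The pulled back quadratic forms depend analytically on $\eta$, and the eigenvalue is simple. So it is differentiable, and
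\[
\tau_1'(s)=\int_\Om\Big[(|\nabla u|^2-\tau u^2)\operatorname{div}V-2\nabla u\cdot DV\,\nabla u\Big].
\]
The integrand is the divergence of $(|\nabla u|^2-\tau u^2)V-2(V\cdot\nabla u)\nabla u$. Hence
\[
-\tau_1'(s)=\int_{\Ga_1}\Big[(|\nabla u|^2-\tau u^2)\,x_1-2\,\pa_1u\,\pa_nu\Big].
\]
For $\be=\infty$ this is the stated formula. For $\be<\infty$, on $\Ga_1$ we have $|\nabla u|^2=u^2(a^2+\be^2)$ and $\pa_1u=-u(\be\cos\theta+a\sin\theta)$. So
\[
-\tau_1'(s)=\int_{\Ga_1}u^2\big[a^2\cos\theta-(\tau+\be^2)\cos\theta-2\be a\sin\theta\big].
\]
Integration by parts in $\theta$ gives $\int_{\Ga_1}u^2\cos\theta=-\frac2{d-1}\int_{\Ga_1}u^2a\sin\theta$, and the result follows.
\end{proof}

\end{document}
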